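\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=blue, urlcolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\DC}{\mathrm{D}^{{\rm b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\supp}{\mathrm{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{Phantoms on blow-ups of the plane at points not on a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

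\begin{abstract}
We show that the blow-up of the projective plane at any $11$ distinct points, no $10$ of which lie on a cubic, has a universal phantom subcategory orthogonal to $14$ line bundles. No other condition is imposed on the points, and the characteristic is arbitrary. A variant with bundles of rank two works for $10$ points. As an application, if a finite set in the complex projective plane is in general position in the classical sense, then its blow-up has a phantom if and only if the set does not lie on a cubic.
\end{abstract}


\maketitle

\section{Introduction}

The aim of this paper is to replace the genericity assumptions in the known constructions of phantoms on blow-ups of $\PB^{2}$ by explicit conditions on cubic curves. Let $X$ be a smooth projective variety. A non-zero admissible subcategory $\A\subset\DC(X)$ is a {\it phantom} if $K_{0}(\A)=0$ and $\HH_{\bullet}(\A)=0$. It is {\it universal} if $\A\boxtimes\DC(X')$ is a phantom for every smooth projective variety $X'$. The earliest examples came from surfaces of general type \cite{GO13,BGKS15}.

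Krah \cite{Kra24} found a phantom on the blow-up of $\PB^{2}_{\CN}$ at $10$ general points, disproving conjectures of Kuznetsov and Orlov. For the blow-up $Y$ at $11$ general points, Ma--Xiong--Yang \cite[Theorem 1.1]{MXY25} and Kemboi et al.\ \cite{KKL+26} proved that
\begin{equation}\label{old-collection}
\{\CO_{Y},\CO_{Y}(K-E_{1}),\cdots,\CO_{Y}(K-E_{11}),\CO_{Y}(3K-H),\CO_{Y}(6K-2H)\}
\end{equation}
is an exceptional collection whose orthogonal complement is a universal phantom. Here $K$ is the canonical class, $H$ is the class of a line and the $E_{i}$ are the exceptional curves. Further phantoms are known on blow-ups of Hirzebruch surfaces at general points \cite{KKL+26,HLSZ26}, and there are infinitely many on Krah's surface \cite{MXY26}. In all these results the points must avoid the zero loci of large interpolation determinants. This excludes simple configurations. For example, \eqref{old-collection} is not exceptional if four of the points are collinear, because $10H-3\sum E_{i}$ is then effective. In the other direction, there are no phantoms when the points lie on a smooth cubic; see \cite{Pir23,BK25} and \cite[Proposition B.1]{MXY25}.

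We work over an algebraically closed field $\Bbbk$ of any characteristic. Our main result is the following.

\begin{thm}\label{main-thm}
Let $Y$ be the blow-up of $\PB^{2}$ at $11$ distinct points, no $10$ of which lie on a cubic. Then there are line bundles $\mathcal{L}_{1},\cdots,\mathcal{L}_{14}$ and a semi-orthogonal decomposition
$$
\DC(Y)=\langle \A_{Y},\mathcal{L}_{1},\cdots,\mathcal{L}_{14}\rangle
$$
in which $\A_{Y}$ is a universal phantom.
\end{thm}

The hypothesis says exactly that the first twelve terms of \eqref{old-collection} form an exceptional collection. Thus Theorem \ref{main-thm} removes every other genericity condition from \cite[Theorem 1.1]{MXY25}, at the cost of using a different collection. It applies, for instance, to the ten nodes of five general lines together with any point off these lines.

Recall that a finite set in $\PB^{2}$ is {\it in classical general position} if no three of its points lie on a line, no six lie on a conic, and no eight lie on a cubic singular at one of them. Equivalently, blowing up at most eight of the points always gives a del Pezzo surface. For such sets we obtain a complete answer over $\CN$, for every number of points.

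\begin{thm}\label{second-thm}
Let $Z\subset\PB^{2}$ be a finite set in classical general position and let $X$ be the blow-up of $\PB^{2}$ at $Z$.
\begin{enumerate}
\item[(1)] If $Z$ does not lie on a cubic, then $\DC(X)$ contains a universal phantom. For $|Z|=10$, it is orthogonal to an exceptional collection of six line bundles and seven bundles of rank two.
\item[(2)] If $Z$ lies on a cubic and $\Bbbk=\CN$, then $\DC(X)$ contains no phantom.
\end{enumerate}
\end{thm}

Part (1) covers the general Coble surface, that is, the blow-up at the nodes of a general rational sextic (see \cite{CD12}). On that surface $-2K$ is effective, so Krah's sequence is not exceptional for any choice of blow-down. Part (2) is an adaptation of the argument of Borisov--Kemboi \cite{BK25}. Phantoms pull back along blow-ups, so both existence statements extend to every finite set containing a subset of the stated kind. We do not know whether {\it every} finite set not lying on a cubic gives a phantom. The ten nodes of five lines form a case that our constructions do not reach.

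For Theorem \ref{main-thm} we apply the involution of the Picard lattice used in \cite{Kra24,KKL+26,MXY25} to a non-standard sequence of line bundles, as was done for ten points in \cite{MXY26}. The new point is to choose a sequence whose anti-canonical degrees take only two consecutive values. Then only curves with double points have to be excluded. These conditions say that a certain bundle of rank two on $\PB^{2}$ is trivial on a few lines and a conic, and a combinatorial argument shows that they can always be met. We use neither a case of the SHGH conjecture nor a computer.

Section \ref{sec-pre} fixes notation and gives a criterion for non-fullness. Section \ref{sec-construct} constructs the collection on $Y$. Theorems \ref{main-thm} and \ref{second-thm} are proved in Sections \ref{sec-main} and \ref{sec-ten}. Appendix \ref{sec-app} contains the non-existence result needed for Theorem \ref{second-thm}(2).

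\section{Preliminaries}\label{sec-pre}

\subsection{Blow-up of $\PB^{2}$ at points}

Let $\pi:X\to\PB^{2}$ be the blow-up at a set $Z$ of $n$ distinct points $p_{i}$, so that $K=-3H+\sum E_{i}$ and $K^{2}=9-n$. We write $\ell_{ij}$ for the line through $p_{i}$ and $p_{j}$, and set
$$
L_{ij}:=H-E_{i}-E_{j},\qquad d(D):=-K\cdot D.
$$
An {\it $m$-point line} is a line containing exactly $m$ points of $Z$. A sheaf or a divisor is {\it acyclic} if all its cohomology vanishes. If $\chi(D)=0$ and $D\cdot H\geq0$, then $H^{2}(D)=0$ by Serre duality, so $D$ is acyclic if and only if it is not effective. For disjoint subsets $S,S'\subset Z$ we have
\begin{equation}\label{push}
R\pi_{\ast}\CO_{X}\Big(mH-\sum_{p_{i}\in S}E_{i}+\sum_{p_{i}\in S'}E_{i}\Big)\cong I_{S}(m).
\end{equation}
This is acyclic if $S=\emptyset$ and $m\in\{-1,-2\}$. It is also acyclic if $m\geq0$ and $S$ consists of $\binom{m+2}{2}$ points on no curve of degree $m$.

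\subsection{Phantoms and non-full collections}

The first lemma is standard.

\begin{lem}\label{universal}
The orthogonal complement $\A$ of a non-full exceptional collection $\{F_{1},\cdots,F_{n+3}\}$ on $X$ is a universal phantom.
\end{lem}

\begin{proof}
By \cite{Orl92}, $X$ has a full exceptional collection of length $n+3$. Hence $K_{0}(X)\cong\ZN^{n+3}$, and $\mathsf{E}(X\times X')\cong K_{0}(X)\otimes\mathsf{E}(X')$ for $\mathsf{E}\in\{K_{0},\HH_{\bullet}\}$ and every smooth projective $X'$. The classes $[F_{a}]$ span a direct summand of full rank, so they form a basis. The components $F_{a}\boxtimes\DC(X')$ therefore account for all of $\mathsf{E}(X\times X')$, and $\mathsf{E}(\A\boxtimes\DC(X'))=0$ by additivity.
\end{proof}

An exceptional collection of bundles on a surface with no morphisms between distinct members is not full; this is usually deduced from Kuznetsov's pseudoheight \cite{Kuz15}. For special configurations such morphisms can occur, so we need a version in families.

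\begin{lem}\label{non-full}
Let $U\subset(\PB^{2})^{n}$ be a non-empty open set of tuples of distinct points, let $f:\mathcal{X}\to U$ be the family of blow-ups, and let $F_{1},\cdots,F_{N}$ be vector bundles on $\mathcal{X}$. Suppose that on some fibre $\Hom(F_{a},F_{b})=0$ for all $a<b$. Then there is no fibre on which $\{F_{1},\cdots,F_{N}\}$ is a full exceptional collection.
\end{lem}

\begin{proof}
Suppose that the collection is full and exceptional on $\mathcal{X}_{u}$. Let $G_{N}$ be the structure sheaf of the first exceptional divisor of $\mathcal{X}$, and put
$$
G_{a-1}:=\mathrm{Cone}\big(f^{\ast}Rf_{\ast}(F_{a}^{\vee}\otimes G_{a})\otimes F_{a}\to G_{a}\big).
$$
These cones commute with derived restriction to fibres. By fullness, $G_{0}$ vanishes on $\mathcal{X}_{u}$, and hence on all nearby fibres. As $U$ is irreducible, semicontinuity gives a fibre on which $G_{0}$ vanishes, $\Hom(F_{a},F_{a})=\Bbbk$, and $\Hom(F_{a},F_{b})=0$ for $a\neq b$. On this fibre the iterated extensions of the $F_{a}$ form a subcategory of coherent sheaves closed under kernels, cokernels and extensions \cite[\S1.2]{Rin76}. So every object of $\langle F_{1},\cdots,F_{N}\rangle$ has locally free cohomology sheaves. But this subcategory contains $\CO_{E_{1}}$, because $G_{0}$ vanishes. This is a contradiction.
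\end{proof}

\section{Construction of exceptional collections}\label{sec-construct}

In this section and the next, $Y$ is the blow-up at a set $Z=\{p_{0},\cdots,p_{10}\}$ with no ten points on a cubic. In particular, no five points lie on a line and no eight lie on a conic. Put
$$
Q:=2H-E_{0}-E_{1}-E_{2}-E_{3}-E_{4}.
$$
For $D\in\{E_{i},L_{ij},Q\}$, Riemann--Roch gives $\chi(D-K)=0$. The hypothesis on $Z$ means that every $E_{i}-K$ is acyclic.

\begin{lem}\label{collinear}
\begin{enumerate}
\item[(1)] If $\ell_{ij}$ is a $4$-point line, then $L_{ij}-K$ is not acyclic.
\item[(2)] If $\ell_{ij}$ is a $3$-point line, then $L_{ij}-K$ is acyclic.
\item[(3)] If $p_{0},p_{3},p_{4}$ lie on a $3$-point line and $L_{12}-K$ is acyclic, then so is $Q-K$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the union of $\ell_{ij}$ with a cubic through $p_{i}$, $p_{j}$ and the seven points off $\ell_{ij}$ gives a section. In (2) and (3), the strict transform of the $3$-point line has intersection number $-1$ with the divisor in question, so subtracting it does not change $H^{0}$. What remains is $E_{k}-K$ in (2), where $p_{k}$ is the third point, and $L_{12}-K$ in (3).
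\end{proof}

\begin{prop}\label{criterion}
Suppose that the points can be numbered so that
\begin{enumerate}
\item[(i)] $D-K$ is acyclic for $D\in\{L_{01},L_{02},L_{03},L_{04},L_{12},L_{34},Q\}$;
\item[(ii)] no point of $Z$ lies on both $\ell_{12}$ and $\ell_{34}$.
\end{enumerate}
Then $Y$ has a non-full exceptional collection of $14$ line bundles.
\end{prop}

\begin{proof}
By (ii) and symmetry we may assume $p_{0}\notin\ell_{12}$. Let $I$ be the set of $i\geq5$ with $p_{i}\in\ell_{34}$, and let $J:=\{5,\cdots,10\}\setminus I$. By Lemma \ref{collinear}(1), $p_{0}\notin\ell_{34}$ if $I\neq\emptyset$. Let $D_{1},\cdots,D_{14}$ be the sequence
\begin{gather*}
0,\quad E_{i}\ (i\in I),\quad E_{0}-L_{34},\quad E_{3},\quad E_{4},\\
E_{0}-E_{1},\quad E_{0}-E_{2},\quad L_{12},\quad E_{0}-E_{j}\ (j\in J),\quad E_{0}.
\end{gather*}
Each term has $d(D_{a})\in\{0,1\}$. We set
$$
\iota(D):=-D+d(D)K,\qquad \mathcal{L}_{a}:=\CO_{Y}(\iota(D_{a})).
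$$
Let $a<b$ and $A:=D_{b}-D_{a}$. Then $\RHom(\mathcal{L}_{b},\mathcal{L}_{a})=H^{\bullet}(A-d(A)K)$, and there are three cases. Unless otherwise stated, $i$ runs through $I\cup\{3,4\}$ and $j$ through $J\cup\{1,2\}$. Thus $p_{i}\notin\ell_{12}$ and $p_{j}\notin\ell_{34}$.

(1) If $d(A)=1$, then $A$ is one of $E_{0},\cdots,E_{10}$ or one of the seven classes in (i). So $A-K$ is acyclic.

(2) If $d(A)=0$, then $A$ is one of
$$
E_{s}-E_{t}\ (s\neq t),\quad E_{0}-L_{34},\quad E_{0}-L_{12},\quad L_{34}-E_{j},\quad L_{12}-E_{i}.
$$
These are acyclic by \eqref{push}.

(3) If $d(A)=-1$, then $A+K$ is Serre dual to $-A$, which is one of
$$
E_{i}+E_{j}-E_{0},\quad L_{34}-E_{0}+E_{i}\ (i\in I),\quad L_{12}-E_{0}+E_{j}\ (j\in J).
$$
These are also acyclic by \eqref{push}.

Hence the collection is exceptional. To apply Lemma \ref{non-full}, consider the same classes on the blow-up at eleven points of a smooth cubic, no three of them collinear. Let $C\in|-K|$ be the strict transform of the cubic. We claim that no $\iota(A)$ is effective there. In case (1), $\iota(A)\cdot H<0$. In case (2), $\iota(A)=-A$ is not effective by the list above. In case (3), $\iota(A)=C-A$ has degree $-1$ on $C$, so $H^{0}(C-A)=H^{0}(-A)=0$. Therefore the collection on $Y$ is not full.
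\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{sec-main}

By Lemma \ref{universal}, it suffices to satisfy the hypotheses of Proposition \ref{criterion}, possibly for another blow-down of $Y$.

\subsection{A bundle of rank two}

We have $h^{0}(-K)=h^{2}(-K)=0$ and $\chi(-K)=-1$. So $H^{1}(2K)\cong H^{1}(-K)^{\vee}$ is one-dimensional, and a generator defines an extension
\begin{equation}\label{extension}
0\to\CO_{Y}(K)\to\CU\to\CO_{Y}(-K)\to0.
\end{equation}
The connecting map $H^{1}(-K)\to H^{2}(K)$ is bijective by Serre duality, so $\CU$ is acyclic. For $D\in\{E_{i},L_{ij},Q\}$ the divisor $-D$ is acyclic, hence so is $K+D$. Thus
\begin{equation}\label{twist}
H^{\bullet}(D-K)\cong H^{\bullet}(\CU(D)).
\end{equation}
For $D=E_{i}$ this shows that $\CU(E_{i})/\CU\cong\CU|_{E_{i}}(-1)$ is acyclic, that is, $\CU|_{E_{i}}$ is trivial. A bundle that is trivial on the exceptional curves descends \cite{Sch61}. So $\CU\cong\pi^{\ast}\CV$ for an acyclic bundle $\CV$ on $\PB^{2}$ with $c_{1}=0$ and $c_{2}=-K^{2}=2$. Up to a twist, $\CV$ is the bundle attached to $Z$ by the Serre construction.

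\begin{defn}
A line or a reduced conic is {\it good} if $\CV$ is trivial on each of its components, and {\it bad} otherwise. Two distinct points of $Z$ are {\it adjacent} if the line through them is good.
\end{defn}

Part (2) of the next lemma is a case of the classical theory of jumping lines \cite{Bar77}. We include a proof valid in all characteristics.

\begin{lem}\label{jumping}
\begin{enumerate}
\item[(1)] The line $\ell_{ij}$ is good if and only if $L_{ij}-K$ is acyclic. A smooth conic through $p_{0},\cdots,p_{4}$ is good if and only if $Q-K$ is acyclic.
\item[(2)] Each point of $Z$ lies on at most two bad lines.
\item[(3)] If the pencil of conics through four points, no three collinear, has a good member, then it has at most two bad members.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Gamma\cong\PB^{1}$ be the line or the conic, $m$ its degree, and $S$ the given set of two or five points. The quotient of $I_{S}(m)$ by the equation of $\Gamma$ is $\CO_{\PB^{1}}(-1)$. Since $\CV$ is acyclic, the group \eqref{twist} is
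$$
H^{\bullet}(\CV\otimes I_{S}(m))\cong H^{\bullet}(\CV|_{\Gamma}\otimes\CO_{\PB^{1}}(-1)).
$$
This vanishes exactly when $\CV|_{\Gamma}$ is trivial.

For (2) and (3), blow up the base points of the pencil of lines or conics to get a fibration $g:W\to\PB^{1}$. Let $E$ be one of the exceptional curves and put $\mathcal{G}:=\CV_{W}(-E)$, so that $\chi(\mathcal{G})=-2$. The restriction of $\mathcal{G}$ to a fibre is an extension of the sheaves $\CV|_{\Gamma}\otimes\CO_{\PB^{1}}(-1)$, where $\Gamma$ runs through its one or two components. It has $\chi=0$, and it is acyclic exactly when the fibre is good. If some fibre is good, then $g_{\ast}\mathcal{G}=0$ and $R^{1}g_{\ast}\mathcal{G}$ is a torsion sheaf of length $-\chi(\mathcal{G})=2$. The bad fibres lie over its support, so there are at most two.

It remains to show that a pencil of lines has a good member. Suppose not, and let $F=H-E$ be the fibre class. Then $g_{\ast}\mathcal{G}\neq0$, so $\CV_{W}$ has a saturated invertible subsheaf $\CO_{W}(aE+cF)$ with $a\geq1$. We get $2=c_{2}(\CV)\geq-(aE+cF)^{2}=a^{2}-2ac$, which forces $c\geq0$. Then $\CV$ has a non-zero section, a contradiction.
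\end{proof}

By Lemma \ref{collinear}, all $3$-point lines are good and all $4$-point lines are bad. Call a point of $Z$ {\it free} if it lies on no $4$-point line.

\begin{lem}\label{combinatorics}
Let $R_{1},\cdots,R_{r}$ be the $4$-point lines.
\begin{enumerate}
\item[(1)] We have $r\leq5$, and the points $n_{ab}:=R_{a}\cap R_{b}$ are distinct points of $Z$.
\item[(2)] A free point exists, and every free point is adjacent to at least eight points.
\item[(3)] Any six points of $Z$ contain two disjoint pairs of adjacent points.
\end{enumerate}
\end{lem}

\begin{proof}
Two $4$-point lines meet in $Z$, since no conic contains eight points. No three are concurrent by Lemma \ref{jumping}(2), so $r\leq5$. They cover $4r-\binom{r}{2}\leq10$ points, so a free point exists. Each bad line through a free point contains at most one other point of $Z$. This proves (1) and (2).

Among four non-collinear points, one is joined to the others by three distinct lines, so two of the four are adjacent. Applying this twice proves (3) if no four of the six points are collinear. If four are collinear, each of the other two is adjacent to at least two of them, and (3) follows again.
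\end{proof}

\subsection{The case where a free point lies on a $3$-point line}

Let $p$ be a free point on a $3$-point line $\lambda$, with $\lambda\cap Z=\{p,x,x'\}$. Assume that no numbering satisfies the hypotheses of Proposition \ref{criterion}. We first deduce two statements.

\smallskip
(a) {\it Let $\mu$ be a $3$-point line and $q\in\mu\cap Z$. If $q,w,w'$ are pairwise adjacent, then the line $ww'$ contains a point of $\mu\cap Z$.}

Otherwise, take $(p_{0},p_{1},p_{2})=(q,w,w')$ and let $p_{3},p_{4}$ be the other two points of $\mu$. By Lemma \ref{collinear}, the hypotheses of Proposition \ref{criterion} hold.

\smallskip
(b) {\it There is no $3$-point line $\mu\not\ni p$ whose three points are all adjacent to $p$.}

Suppose $\mu$ exists. The three lines joining $p$ to $\mu\cap Z$ are good, so they contain at most six points of $Z\setminus\{p\}$. Hence some point $w$ adjacent to $p$ lies on none of them. By Lemma \ref{jumping}(2), $w$ is adjacent to some $q\in\mu\cap Z$. The points $q,w,p$ contradict (a).

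\smallskip
Let $N$ be the set of points off $\lambda$ that are adjacent to $p$. It has at least six elements, so it contains two disjoint adjacent pairs. Let $\lambda'$ and $\lambda''$ be the good lines they span. By (a), each contains a point of $\lambda\cap Z$, so each is a $3$-point line. By (b), that point is $p$. Thus $\lambda,\lambda',\lambda''$ are three distinct $3$-point lines through $p$.

By Lemma \ref{jumping}(2), at most four points of $N$ lie both on a bad line through $x$ and on a bad line through $x'$. So we may assume that some $w\in N$ is adjacent to $x$. The good line $xw$ does not contain $p$. By (a) with $q=p$, it contains a point of $\lambda'\cap Z$ and a point of $\lambda''\cap Z$. These two points and $x$ are distinct and adjacent to $p$. This contradicts (b), and the theorem holds in this case.

\subsection{The case where no free point lies on a $3$-point line}

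Let $p_{0}$ be a free point. We first choose $p_{1},\cdots,p_{4}$ so that
\begin{equation}\label{six-lines}
\ell_{01},\ \ell_{02},\ \ell_{03},\ \ell_{04},\ \ell_{12},\ \ell_{34}\ \text{ are good $2$-point lines.}
\end{equation}

Suppose $r\leq2$. The points of a $3$-point line would lie on three different $4$-point lines, so there are no $3$-point lines. Then Lemma \ref{combinatorics}(2) and (3) give \eqref{six-lines}.

Suppose $r\geq3$. If $r\geq4$, put $p_{2}:=n_{34}$ and $p_{4}:=n_{24}$. If $r=3$, each $R_{a}$ has two points besides the $n_{ab}$. For at most one $a$ is neither of these adjacent to $p_{0}$. After renumbering the lines, choose such points $p_{2}\in R_{3}$ and $p_{4}\in R_{2}$ adjacent to $p_{0}$. In both cases put $p_{1}:=n_{12}$ and $p_{3}:=n_{13}$. The only bad lines through $n_{ab}$ are $R_{a}$ and $R_{b}$, so the six lines in \eqref{six-lines} are good. Every non-free point lies on some $R_{a}$ with $a\leq4$, and each such $R_{a}$ contains one of $p_{1},p_{2}$ and one of $p_{3},p_{4}$. So a third point on $\ell_{12}$ or $\ell_{34}$ would be free. As free points lie on no $3$-point line, \eqref{six-lines} holds. Note that $\ell_{13}=R_{1}$ and $\ell_{14}=R_{2}$ are bad.

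By \eqref{six-lines}, no three of $p_{0},\cdots,p_{4}$ are collinear. The pencil of conics through $p_{1},\cdots,p_{4}$ has the four distinct members
$$
\ell_{12}+\ell_{34},\quad \ell_{13}+\ell_{24},\quad \ell_{14}+\ell_{23},\quad \Gamma,
$$
where $\Gamma$ is the smooth conic through $p_{0}$. The first is good, so by Lemma \ref{jumping}(3) another one is good. If $\Gamma$ is good, Proposition \ref{criterion} applies.

Otherwise $r\leq2$, and after exchanging $p_{3}$ and $p_{4}$ if necessary, $\ell_{13}$ and $\ell_{24}$ are good $2$-point lines. The quadratic transformation centred at $p_{0},p_{1},p_{3}$ presents $Y$ as the blow-up of a set $Z'$ of eleven distinct points, with
$$
H'=2H-E_{0}-E_{1}-E_{3},\qquad (E'_{0},E'_{1},E'_{3})=(L_{13},L_{03},L_{01}),
$$
and $E'_{i}=E_{i}$ for the other $i$. Every $E_{i}'-K$ is acyclic, so no ten points of $Z'$ lie on a cubic. Moreover,
$$
(L'_{01},L'_{02},L'_{03},L'_{04},L'_{12},L'_{34},Q')=(E_{3},L_{02},E_{1},L_{04},L_{12},L_{34},L_{24}),
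$$
which gives hypothesis (i) for $Z'$. The classes $L'_{12}$ and $L'_{34}$ are represented by irreducible $(-1)$-curves. So $\ell'_{12}$ and $\ell'_{34}$ are $2$-point lines, which gives (ii). This completes the proof of Theorem \ref{main-thm}. \qed

\section{Proof of Theorem \ref{second-thm}}\label{sec-ten}

Until the last subsection, $X$ is the blow-up at ten points $p_{1},\cdots,p_{10}$ in classical general position and not on a cubic. Then $-K$ is acyclic.

\subsection{Numbering the points}

By our assumptions, the multiplicities $m_{i}$ of an irreducible plane curve of degree $m$ at the ten points satisfy
\begin{equation}\label{mult}
\sum m_{i}\leq3m\qquad\text{if } m\leq3.
\end{equation}
Fix $p_{4}$ and $p_{5}$. For distinct $i,j\notin\{4,5\}$, put
$$
B_{ij}:=2H-2E_{i}-E_{4}-E_{5}-E_{j}-K,\qquad B'_{ij}:=H-E_{i}-E_{4}-E_{5}+E_{j}-K.
$$
We write $i\to j$ if $B_{ij}$ or $B'_{ij}$ is effective.

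\begin{lem}\label{arrows}
For all but at most one $i\notin\{4,5\}$, there is at most one $j$ with $i\to j$.
\end{lem}

\begin{proof}
Put $M_{i}:=H-E_{i}-K$. A member of $|M_{i}-E_{4}-E_{5}|$ is a quartic through all ten points that is singular at $p_{i},p_{4},p_{5}$. Its multiplicities add up to at least $13$, so it is irreducible by \eqref{mult}. Two such classes have intersection number $-2$. If both were effective, the two quartics would coincide and have four singular points, which is impossible. So $M_{i}-E_{4}-E_{5}$ is effective for at most one $i$. Fix any other $i$, and write $M:=M_{i}$ and $F:=H-E_{i}$.

The singular fibres of the conic bundle $|F|$ are the curves $E_{j}+L_{ij}$. Since $M-F=-K$ is acyclic, $H^{0}(M)$ restricts isomorphically onto the three-dimensional space of anti-canonical sections of every fibre. So $M$ is globally generated. For each component $e$ of a singular fibre, there is a non-zero section $s_{e}\in H^{0}(M)$ vanishing on $e$, unique up to a scalar. By the choice of $i$, the sections $s_{E_{4}}$ and $s_{E_{5}}$ span a pencil $P$.

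The pencil $P$ has no fixed component. Indeed, such a component $\Gamma$ would satisfy $M\cdot\Gamma=0$. It would not lie in a fibre, and so $K\cdot\Gamma=F\cdot\Gamma>0$. But $\Gamma$ is either exceptional or a common component of two distinct quartics, so $K\cdot\Gamma\leq0$ by \eqref{mult}. Hence $P$ has at most $M^{2}=3$ base points. If $s_{e}\in P$, then one of them lies on $e$, because $M\cdot e=1$. So, apart from the fibres containing $E_{4}$ and $E_{5}$, at most one fibre has a component $e$ with $s_{e}\in P$.

Now suppose $i\to j$. This means that $M+F-E_{4}-E_{5}-e$ is effective for $e=E_{j}$ or $e=L_{ij}$. The base-point-free pencil trick gives $H^{0}(M+F)=H^{0}(M)\otimes H^{0}(F)$. So there is a non-zero family $\sigma_{t}\in H^{0}(M)$, linear in $t$, whose values at three distinct points of $\PB^{1}$ are multiples of $s_{E_{4}}$, $s_{E_{5}}$ and $s_{e}$. The first two values are not both zero, and the third is a combination of them with non-zero coefficients. Hence the third value is non-zero and $s_{e}\in P$. This can happen for at most one $j$.
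\end{proof}

Take seven indices satisfying the conclusion of Lemma \ref{arrows}. Any $m$ of them span at most $m$ arrows, so one of the $m$ has at most two neighbours among them. Choosing such an index and discarding it together with its neighbours, we find successively three indices with no arrows between them. Call them $1,2,6$. At most three of the other five indices outside $\{4,5\}$ receive an arrow from these. Call one of the remaining indices $3$. With this numbering,
\begin{equation}\label{non-effective}
B'_{12},\ B'_{21},\ B_{16},\ B_{26},\ B_{13},\ B_{23},\ B_{63}\ \text{ are not effective.}
\end{equation}

\subsection{An exceptional collection of vector bundles}

Put
$$
h:=2H-E_{3}-E_{4}-E_{5},\qquad (e_{3},e_{4},e_{5}):=(L_{45},L_{35},L_{34}),
$$
and $e_{i}:=E_{i}$ for the other $i$. The system $|h|$ defines a morphism $\rho:X\to\PB^{2}$ contracting the curves $e_{i}$ to distinct points $q_{i}$. The following property holds for the $p_{i}$, and hence for the $q_{i}$:
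\begin{enumerate}
\item[$(\ast)$] the blow-up at the first six points is a smooth cubic surface, and the last four points lie on none of its $27$ lines.
\end{enumerate}
The class $h':=2h-e_{4}-e_{5}-e_{6}=2H-E_{4}-E_{5}-E_{6}$ defines another blow-down $\rho':X\to\PB^{2}$ to ten distinct points, which contracts $e_{1},e_{2},e_{3}$. We define bundles of rank two by
$$
T:=\rho^{\ast}(T_{\PB^{2}}(-1)),\qquad T':=\rho'^{\ast}(T_{\PB^{2}}(-1)),
$$
$$
V_{k}:=\mathrm{coker}\big(\CO_{X}\to\CO_{X}(e_{1})\oplus\CO_{X}(e_{2})\oplus\CO_{X}(e_{k})\big),\qquad k\in\{3,7,8,9,10\}.
$$
Their first Chern classes are $h$, $h'$ and $e_{1}+e_{2}+e_{k}$. Consider the sequence
\begin{equation}\label{ten-sequence}
\{\CO(e_{1}),\CO(e_{2}),V_{7},V_{8},V_{9},V_{10},\CO(e_{3}),V_{3},T',\CO(e_{4}),\CO(e_{5}),\CO(e_{6}),T\}.
\end{equation}
The next lemma uses only $(\ast)$.

\begin{lem}\label{rank-two}
Let $V$ and $V'$ be members of rank two of \eqref{ten-sequence}, with first Chern classes $v$ and $v'$.
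\begin{enumerate}
\item[(1)] If $\CO(e_{i})$ precedes $V$, there is an exact sequence $0\to\CO(e_{i})\to V\to\CO(v-e_{i})\to0$.
\item[(2)] If $\CO(e_{j})$ follows $V$, then $V(-e_{j})$ is acyclic.
\item[(3)] $\RHom(V,V')\cong H^{\bullet}(v'-v)$, and this vanishes for distinct members $V$ and $V'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $V_{k}$, the summand $\CO(e_{i})$ maps to a subbundle, because the other two curves are disjoint. For $T$ and $T'$, pull back a section of $T_{\PB^{2}}(-1)$ whose unique, simple zero is the image of $e_{i}$.

(2) The divisors $-e_{j}$ and $e_{i}-e_{j}$ $(i\neq j)$ are acyclic by \eqref{push}, and so is $-h'-e_{j}$ for $j\in\{4,5,6\}$. Now use the definition of $V_{k}$ and the Euler sequence for $T'$.

(3) We have $\RHom(V,\CO(e_{1}))=0$. For $V_{k}$ this follows from the defining sequence, and for $T$ and $T'$ from $H^{\bullet}(\Omega_{\PB^{2}}(1))=0$. Also $v'-2e_{1}$ is acyclic, since its direct image under $\rho$ or $\rho'$ is $I_{q}$ or $I_{q}^{2}(1)$ for a point $q$. Applying (1) with $i=1$, first to $V'$ and then to $V$, we get
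$$
\RHom(V,V')\cong\RHom(V,\CO(v'-e_{1}))\cong H^{\bullet}(v'-v).
$$
For distinct members, $v'-v$ is, up to sign, one of
$$
e_{k}-e_{l},\quad h'-e_{1}-e_{2}-e_{k},\quad h-e_{1}-e_{2}-e_{k},\quad h-e_{4}-e_{5}-e_{6}.
$$
With either sign these are acyclic, by \eqref{push} and $(\ast)$.
\end{proof}

Let $\{F_{1},\cdots,F_{13}\}$ be the sequence obtained from \eqref{ten-sequence} by replacing each $\CO(e_{i})$ with $\CO(-e_{i})$ and each $V$ of rank two with $V^{\vee}(K)$.

\begin{prop}\label{ten-collection}
The sequence $\{F_{1},\cdots,F_{13}\}$ is a non-full exceptional collection.
\end{prop}

\begin{proof}
By \eqref{push} and Lemma \ref{rank-two}(3), every member is exceptional and distinct members of the same rank are orthogonal in both directions. If $\CO(e_{j})$ follows $V$, then $\RHom(\CO(-e_{j}),V^{\vee}(K))$ is Serre dual to $H^{\bullet}(V(-e_{j}))=0$. If $\CO(e_{i})$ precedes $V$, then
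$$
\RHom(V^{\vee}(K),\CO(-e_{i}))=H^{\bullet}(V(-e_{i}-K))\cong H^{\bullet}(v-2e_{i}-K),
$$
by Lemma \ref{rank-two}(1) and the acyclicity of $-K$. The classes $v-2e_{i}-K$, listed in order of increasing $i$, are as follows:
$$
\begin{array}{c|l}
V_{k}\ (k\geq7) & E_{2}+E_{k}-E_{1}-K,\quad E_{1}+E_{k}-E_{2}-K\\[2pt]
V_{3} & B'_{12},\quad B'_{21},\quad 2H-E_{3}-E_{6}-E_{7}-E_{8}-E_{9}-E_{10}\\[2pt]
T' & B_{16},\quad B_{26},\quad E_{4}+E_{5}-E_{6}-K\\[2pt]
T & B_{13},\quad B_{23},\quad E_{4}+E_{5}-E_{3}-K,\\
 & E_{3}+E_{5}-E_{4}-K,\quad E_{3}+E_{4}-E_{5}-K,\quad B_{63}
\end{array}
$$
Each has square $-2$ and is orthogonal to $K$, so it has $\chi=0$. A member of $|E_{a}+E_{b}-E_{c}-K|$ would be a cubic through eight of the points and singular at one of them. So, by classical general position and \eqref{non-effective}, none of these classes is effective. Hence all of them are acyclic, and the collection is exceptional.

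The bundles $F_{a}$ are defined in a family over the open set of tuples $(q_{1},\cdots,q_{10})$ satisfying $(\ast)$. We check the hypothesis of Lemma \ref{non-full} for ten general points of a smooth cubic, with strict transform $C\in|-K|$. Members of the same rank are still orthogonal. If $\CO(e_{i})$ precedes $V$, then $V^{\vee}(K+e_{i})$ is an extension of two line bundles of negative degree with respect to $h$, so it has no sections.

If $\CO(e_{j})$ follows $V$, we must show that $V(C-e_{j})$ has no sections. It is an extension of the line bundles $\CO(C+D)$ with $D=e_{1}-e_{j}$ and $D=v-e_{1}-e_{j}$. Both divisors $D$ are acyclic, the second by Lemma \ref{rank-two}(1) and (2). The first line bundle has degree $-1$ on $C$. The second has degree $0$ on $C$, and its restriction is non-trivial for general $q_{j}$, because $e_{j}$ has non-zero coefficient in $C+D$. So $H^{0}(C+D)=H^{0}(D)=0$ in both cases. By Lemma \ref{non-full}, the collection on $X$ is not full.
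\end{proof}

\subsection{End of the proof}

Let $Z$ be any finite set in classical general position. If $Z$ does not lie on a cubic, then by linear algebra neither does some subset of ten points. Proposition \ref{ten-collection} and Lemma \ref{universal} give a universal phantom on the blow-up at this subset. By \cite{Orl92}, its pull-back is an equivalent admissible subcategory on the blow-up at $Z$. This proves (1).

Suppose that $Z$ lies on a cubic and $\Bbbk=\CN$. If $|Z|\leq8$, the blow-up is a del Pezzo surface and has a smooth anti-canonical curve. If $|Z|\geq9$, classical general position forces the cubic to be integral and smooth at the points of $Z$, so its strict transform is anti-canonical. In both cases Proposition \ref{no-phantom} gives (2). \qed

\appendix

\section{No phantoms on surfaces with an integral anti-canonical curve}\label{sec-app}

For a smooth curve $C$, the following is \cite[Proposition B.1]{MXY25}. The proof below adapts that of \cite[Theorem 3.1]{BK25} to allow a node or a cusp.

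\begin{prop}\label{no-phantom}
Let $X$ be a smooth complex projective rational surface with an integral curve $C\in|-K|$. Then $\DC(X)$ has no phantoms.
\end{prop}

\begin{proof}
Let $\A\subset\DC(X)$ be a phantom and let $j:C\to X$ be the inclusion. For a perfect complex $M$ on $C$, let $A_{M}$ be the image of $j_{\ast}M$ under the right adjoint of $\A\hookrightarrow\DC(X)$. All functors are derived. We use three known results.
\begin{enumerate}
\item[(1)] There is an autoequivalence $\Phi$ of $\mathrm{Perf}(C)$ with exact triangles $j^{\ast}A_{M}\to M\to\Phi(M)$; see \cite{Add16} and \cite[Theorem 3.2, Corollary 3.6]{Pir23}.
\item[(2)] Every spherical object on $C$ is a shift of a simple vector bundle or of the structure sheaf of a smooth point \cite[Proposition 4.13]{BuK06}.
\item[(3)] A phantom contains no non-zero object with finite support \cite[Lemma 6.16]{Pir23}.
\end{enumerate}
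Since $K_{0}(\A)=0$, the objects $M$ and $\Phi(M)$ have the same rank and determinant. Also $\Hom(A_{M},A_{M})\cong\Hom(j^{\ast}A_{M},M)$, so $j^{\ast}A_{M}=0$ implies $j_{\ast}M\in\A^{\perp}$.

As $\Pic(X)$ is countable, there is a smooth point $x\in C$ such that no $\CO_{C}(mx)$ with $m>0$ is the restriction of a line bundle on $X$. Take $M=\CO_{x}$. By (2) and a comparison of determinants, $\Phi(M)$ is a shift of $\CO_{x}$. Hence $\supp(A_{M})\cap C\subset\{x\}$. By the choice of $x$, no curve in $\supp(A_{M})$ passes through $x$. By (3), $x$ is not an isolated point of this support either. So $j^{\ast}A_{M}=0$ and $\CO_{x}\in\A^{\perp}$. It follows that $j^{\ast}F$ has finite support for every $F\in\A$.

Now take $M=\CO_{C}$. The map $\CO_{C}\to\Phi(\CO_{C})$ is generically an isomorphism. By (2), its target is a line bundle, and this line bundle is trivial since determinants agree. So the map is an isomorphism and $j_{\ast}\CO_{C}\in\A^{\perp}$. Thus $\RHom(j^{\ast}F,\CO_{C})=0$ for all $F\in\A$. As $j^{\ast}F$ has finite support, it vanishes, and hence $F\cong F(-K)$. Serre duality now shows that $\A$ and $\A^{\perp}$ are orthogonal in both directions. Both are non-zero, which is impossible because $X$ is connected.
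\end{proof}

\end{document}
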